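\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{The Smallest Triangular Cover for Unit Arcs Has Area $0.253\ldots$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wichiramala and Panraksa proved that a $30^\circ$--$60^\circ$--$90^\circ$ triangle of area $0.260956\ldots$ covers every unit arc, and Deng lowered the record for triangles to $0.257883\ldots$. We prove that a scalene triangle of area $(55-2\sqrt{259})/90=0.253478\ldots$ covers every unit arc, and that no smaller triangle of the same shape does. We also prove that every triangular cover has area greater than $0.253$. This determines the least area of a triangular cover to three decimal places. The covering proof has three cases, and all the computations can be checked by hand.
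\end{abstract}

\noindent\textbf{Keywords:} Worm problem, Triangular covers, Support lines, Escape paths

\noindent\textbf{MSC Classification:} 52C15, 52A10, 52A38

\section{Introduction}\label{sec:intro}

A plane set is a \emph{cover} if it contains a congruent copy of every arc of length one. Moser's worm problem \cite{moser} asks how small the area of a cover can be. Wetzel's survey \cite{wetzel} discusses the problem together with its variants for covers of a prescribed shape.

This paper concerns triangles. Let $\tau$ be the infimum of the areas of triangular covers. Wetzel conjectured that a certain $30^\circ$--$60^\circ$--$90^\circ$ triangle of area $0.263467\ldots$ is a cover. Wichiramala and Panraksa \cite{wp} proved this by certifying $599$ optimization models on a computer, with enough margin to give $\tau\le0.260956\ldots$. Deng \cite{deng} then obtained $\tau\le0.257883\ldots$ with an isosceles triangle. The best lower bound that we know of is Keller's bound $0.239$ for all convex covers \cite{keller}. We reduce the gap between the two sides from about $0.019$ to less than $0.0005$.

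\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $T$ be the triangle of area
\[
\frac{55-2\sqrt{259}}{90}=0.253478\ldots
\]
in which two angles have cotangents $89/50$ and $21/50$. Then $T$ is a cover, and no smaller triangle similar to $T$ is a cover.
\end{theorem}

The second assertion comes from the unit zigzag in Figure~\ref{fig:T}, which has no congruent copy in the interior of $T$. By the first assertion, every shorter arc has such a copy. The zigzag is therefore a shortest escape path from $T$ in the sense of Bellman's lost-in-a-forest problem.

Changing the shape of the triangle can save less than $0.2\%$ of the area.

\begin{theorem}\label{thm:lower}
Every triangular cover has area greater than $0.253001$. Consequently
\[
0.253<\tau<0.25348.
\]
\end{theorem}

\begin{remark}[Scope]
For arbitrary convex covers, the best upper bound is Keller's quadrilateral of area $0.246332\ldots$ \cite{keller}. We do not improve that bound, and Theorem~\ref{thm:lower} shows that no triangle can.
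\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=7]
\draw[fill=blue!6] (0,0)--(1.0561,0)--(0.8545,0.4800)--cycle;
\draw[very thick,red] (0.2309,0)--(0.3308,0.1858)--(0.8781,0)--(0.9780,0.1858);
\node at (0.12,0.03) {$\theta$};
\node at (0.53,-0.04) {$c$};
\node at (0.45,0.30) {$b$};
\node at (0.98,0.29) {$a$};
\end{tikzpicture}
\caption{The triangle $T$, with angles near $29.3^\circ$, $67.2^\circ$ and $83.5^\circ$, and its extremal unit zigzag.}\label{fig:T}
\end{figure}

\subsection{Proof architecture}

The covering proof has three steps. \emph{(i)} We replace a noncovered arc by a shortest path through the vertices of a noncovered convex polygon, and record where this path crosses from one side of the polygon to the other. \emph{(ii)} These crossings single out one, two or three edges of the polygon. We place $T$ along those edges, and each placement gives an inequality for the support function. \emph{(iii)} A weighted sum of the inequalities shows that the path is longer than one.

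The placements follow the edges of the polygon instead of a fixed list of directions, which makes the estimate exact for the zigzag. For the lower bound we test an arbitrary triangle against a segment, a family of zigzags, and three convex arcs.

\subsection{Related work and context}

The order in which an arc meets the boundary of its hull is described by the $\Lambda$-property of Alexander, Wetzel and Wichiramala \cite{aww} and by Wichiramala's unimodality theorem \cite{wsupport}; see also \cite{wp}. Section~\ref{sec:runs} is a discrete form of that description. Two opposite supporting wedges, as in our Case~2, were used by Panraksa and Wichiramala for the $30^\circ$ sector \cite{sector}.

The prefix-sum estimate in Lemma~\ref{lem:prefix} is also known. It is used by Temerev and Doria \cite{td}, Deng \cite{deng}, Keller \cite{keller}, and Panraksa and Wichiramala \cite{trim}. The last of these papers also shares a coefficient between two contacts on one support line, as we do. Deng's result is quoted here as reported in \cite{keller,trim}.

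Zigzag obstructions for triangles go back to Besicovitch \cite{bes}, and Coulton and Movshovich \cite{cm} proved them extremal for a family of isosceles triangles. A zigzag and a trapezoidal arc occur in Keller's lower bound. The edge test in Lemma~\ref{lem:edge} is a form of a principle of Post \cite{post} and Sullivan \cite{sullivan}. The new ingredients here are the triangle $T$, the three-case reduction with its certificates, and the lower bound over all shapes of triangle.

\subsection{Organization}

Section~\ref{sec:prelim} describes the reduced obstructions and the length estimate. Section~\ref{sec:triangle} introduces the constants and the escape inequalities of $T$. Section~\ref{sec:cases} shows that $T$ is a cover. Section~\ref{sec:lower} proves sharpness and Theorem~\ref{thm:lower}. Appendix~\ref{app:num} contains the arithmetic, and Appendix~\ref{app:aux} proves the auxiliary geometric lemmas.

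\subsection{Proof dependencies and terminology}

The proofs depend on no cited theorem and on no machine computation. Terminating decimals are exact rational numbers, and decimals followed by dots are truncations. An \emph{arc} is a continuous rectifiable curve, which may cross itself. Congruences include reflections.

\section{Preliminaries}\label{sec:prelim}

The support function of a compact convex set $K$ is $h_K(f)=\max_{P\in K}\langle f,P\rangle$, for $f\in\R^2$. It is positively homogeneous and subadditive. We identify directions with polar angles, and write $R_\varphi$ for the rotation through $\varphi$.

\subsection{Reduced obstructions}

\begin{definition}
A \emph{reduced obstruction} for a triangle is a convex polygon $K$ with nonempty interior, contained in no congruent copy of the triangle, together with an ordering $P_1,\dots,P_N$ of its vertices such that
\begin{enumerate}
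\item $\sum_{n=1}^{N-1}|P_{n+1}-P_n|\le1$;
\item for every $n$, the set $\{P_1,\dots,P_n\}$ is a block of consecutive vertices of $K$.
\end{enumerate}
\end{definition}

\begin{lemma}[Reduction]\label{lem:reduction}
If a triangle has a side of length at least one and is not a cover, then it has a reduced obstruction.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:aux}.
\end{proof}

\subsection{Runs and switches}\label{sec:runs}

Fix a reduced obstruction. For $1\le n<N$, let $J_n$ be the set of outward normal directions of $K$ at $P_1,\dots,P_n$. It is a closed arc of directions; write its length as $180^\circ+s_n$. Every exterior angle lies strictly between $0^\circ$ and $180^\circ$, so
\[
s_1<s_2<\dots<s_{N-1},\qquad s_1<0<s_{N-1}.
\]
For $2\le n<N$, the vertex $P_n$ extends $J_{n-1}$ at exactly one end.

\begin{definition}
A \emph{run} is a maximal string $P_{i+1},\dots,P_j$, with $1\le i<j<N$, of vertices that extend the same end. Its \emph{span} is $[s_i,s_j]$. A \emph{switch} is the common endpoint of the spans of two successive runs.
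\end{definition}

The spans cover $[s_1,s_{N-1}]$. The endpoint $s_i$ of a span is a switch unless $i=1$, and $s_j$ is a switch unless $j=N-1$.

\begin{lemma}[The frame of a run]\label{lem:frame}
Let $P_{i+1},\dots,P_j$ be a run. Then $P_iP_{j+1}$ is an edge of $K$, called the \emph{base} of the run. Choose orthonormal coordinates, called the \emph{frame} of the run, in which the base is horizontal, $K$ lies above it, and $P_i$ is its left endpoint. Then:
\begin{enumerate}
\item $J_n=[90^\circ-s_n,\,270^\circ]$ for $i\le n\le j$.
\item If $s_i$ is a switch, the base of the preceding run has outward normal direction $90^\circ-s_i$ and joins $P_{i+1}$ to a vertex $P_{i'}$ with $i'<i$. If $s_j$ is a switch, the base of the following run has outward normal direction $90^\circ-s_j$ and contains $P_j$.
\item Reversing the ordering gives a reduced obstruction with the same runs and bases. It negates the spans and reflects each frame in a vertical line.
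\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:aux}.
\end{proof}

\subsection{Forces and prefix sums}

A \emph{force} is a nonzero vector $f$ attached to a vertex $P$ for which $\langle f,P\rangle=h_K(f)$. The \emph{value} of a finite list of forces is $\sum_f h_K(f)$. Its \emph{prefix sum} $\Sigma_n$ is the sum of the forces attached to $P_1,\dots,P_n$.

A force whose direction is interior to $J_n$ contributes to $\Sigma_n$, and a force whose direction is outside $J_n$ does not. A force normal to an edge may be attached to either endpoint; we specify the endpoint when it matters.

\begin{lemma}[Prefix bound]\label{lem:prefix}
If a list of forces has sum zero and $|\Sigma_n|\le1$ for all $n<N$, then its value is at most one.
\end{lemma}

\begin{proof}
Summation by parts shows that the value equals $\sum_{n<N}\langle\Sigma_n,P_n-P_{n+1}\rangle$. This is at most $\sum_{n<N}|P_{n+1}-P_n|\le1$.
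\end{proof}

When the forces have sum zero, the prefix sums for the reversed ordering are the vectors $-\Sigma_n$. In each case below, this symmetry halves the verification.

\section{The triangle and its escape inequalities}\label{sec:triangle}

\subsection{Parameters of the triangle}

Let $x\ge y\ge z$ be the cotangents of the angles of a triangle of area $\Delta$, and put $k=x+y$. Then $y>0$ and $xy+yz+zx=1$. The side between the angles with cotangents $m$ and $m'$ has length $d(m,m')=\sqrt{2\Delta(m+m')}$. The sides $a\le b\le c$ thus satisfy
\begin{equation}\label{eq:sides}
\frac{a^2}{2\Delta}=y+z=\frac{1+y^2}{k},\qquad
\frac{b^2}{2\Delta}=x+z=\frac{1+x^2}{k},\qquad
\frac{c^2}{2\Delta}=k.
\end{equation}

\begin{lemma}[Zigzag constants]\label{lem:constants}
For $\sqrt3<k\le5/2$ there is a unique $w\in[1/\sqrt5,1/2)$ such that
\begin{equation}\label{eq:w}
2q+r=2wk,\qquad\text{where } q=\sqrt{1-w^2},\quad r=\sqrt{1-4w^2}.
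\end{equation}
Moreover,
\[
\frac1{8kw^2}=\Phi(k):=\frac{5k-2\sqrt{4k^2-9}}{18},
\]
and $\Phi$ is decreasing on this interval.
\end{lemma}

\begin{proof}
On $[1/\sqrt5,1/2]$ the function $(2q+r)/(2w)$ decreases from $5/2$ to $\sqrt3$. Since $4q^2-r^2=3$, equation \eqref{eq:w} gives $r=wk-3/(4wk)$. Squaring shows that $\phi=1/(8kw^2)$ satisfies $36\phi^2-20k\phi+k^2+4=0$. It is the smaller root, because $\phi\le5/(8k)<5k/18$. Finally, $18\Phi'(k)=5-8k/\sqrt{4k^2-9}$ is negative for $k<5/2$.
\end{proof}

For the triangle $T$ we have
\[
x=1.78,\qquad y=0.42,\qquad z=\frac{631}{5500},\qquad k=2.2,\qquad \Delta=\Phi(2.2),
\]
\[
w=0.473449\ldots,\qquad q=0.880821\ldots,\qquad r=0.321533\ldots.
\]
Its sides satisfy
\begin{equation}\label{eq:abc}
a>0.520,\qquad b>0.980,\qquad c=\frac1{2w}>1.056.
\end{equation}
Its smallest angle $\theta$ has $\cot\theta=x$, so $29^\circ<\theta<30^\circ$ and $\sin\theta<0.49$. These values are in force until the end of Section~\ref{sec:cases}.

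\subsection{Escape inequalities}

\begin{lemma}[Escape triples]\label{lem:escape}
Suppose that $K$ lies in no congruent copy of $T$. Let $m,m'$ be two distinct members of $\{x,y,z\}$, and let $\omega>0$. In any orthonormal coordinates, the three forces
\[
\omega(-1,m),\qquad \omega(1,m'),\qquad \omega(0,-m-m')
\]
have sum zero and value greater than $\omega\,d(m,m')$.
\end{lemma}

\begin{proof}
The value is invariant under translation of $K$, so we may assume that $h_K(0,-1)=0$. The three support lines bound a triangle that is similar to $T$ and contains $K$. Its horizontal side has length $h_K(-1,m)+h_K(1,m')$. This must exceed the corresponding side $d(m,m')$ of $T$.
\end{proof}

We call these forces an \emph{escape triple} of type $(m,m')$ and weight $\omega$. By subadditivity, splitting a force into two summands, each attached at its own support vertex, does not decrease the value.

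\section{Case analysis}\label{sec:cases}

Let $K$ be a reduced obstruction for $T$. In each case we construct a \emph{certificate}: a list of forces with sum zero and value greater than one, all of whose prefix sums lie in the closed unit disk. This contradicts Lemma~\ref{lem:prefix}.

\subsection{The three cases}

\begin{proposition}[Exhaustion]\label{prop:cases}
After reversing the ordering if necessary, one of the following holds.
\begin{enumerate}
\item No switch lies in $(-\theta,\theta)$.
\item There is a switch $\varepsilon\in[0,\theta)$ such that every smaller switch is at most $-\arctan\frac15$ and every larger switch is at least $\arctan\frac1{40}$.
\item Some run has span $[-\arctan U,\arctan V]$, where both endpoints are switches and $U,V\in[-\frac1{40},\frac15]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (1) fails, and let $\varepsilon$ be a switch of least absolute value. By reversal we may assume that $0\le\varepsilon<\theta$. If the preceding switch exists and exceeds $-\arctan\frac15$, then it is at most $-\varepsilon$, and the run ending at $\varepsilon$ satisfies (3). If the following switch exists and is less than $\arctan\frac1{40}$, then the run beginning at $\varepsilon$ satisfies (3). Otherwise (2) holds.
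\end{proof}

\subsection{Case 1: One base}

Take the run $P_{i+1},\dots,P_j$ whose span contains $0$, and work in its frame. Use all six escape triples, with weights
\[
0.273\ \text{ for }(x,y),(y,x),\qquad
0.204\ \text{ for }(x,z),(z,x),\qquad
0.023\ \text{ for }(y,z),(z,y).
\]
By \eqref{eq:abc}, their total value exceeds
\[
2(0.273\cdot1.056+0.204\cdot0.980+0.023\cdot0.520)=1.000336.
\]
After collecting parallel vectors, the list consists of
\[
f_1=0.227(-1,z),\qquad f_2=0.296(-1,y),\qquad f_3=0.477(-1,x),
\]
their mirror images in the vertical axis, and two copies of
\[
f_0=(0,-0.227z-0.296y-0.477x)=(0,-0.9994\ldots).
\]
Attach one copy of $f_0$ to $P_i$ and the other to $P_{j+1}$. The direction of $f_3$ is $90^\circ+\theta$. If $s_i=-\theta$ is a switch, attach $f_3$ to $P_{i+1}$. Treat its mirror image symmetrically.

If $1\le n<i$, then $s_i$ is a switch, so $s_i\le-\theta$. Only $f_1$ and $f_2$ can then contribute to $\Sigma_n$, and $|f_1|+|f_2|<1$. The range $n>j$ follows by reversal.

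If $i\le n\le j$, then by Lemma~\ref{lem:frame}(1) the vector $\Sigma_n$ is $f_0$ plus an initial string of the six slanted forces, taken clockwise from $f_1$. Up to the signs of its coordinates, it is one of
\[
(0,\,0.9994\ldots),\qquad(0.227,\,0.97338),\qquad(0.523,\,0.84906),\qquad(1,0).
\]
All four have norm at most one, so the list is a certificate.

\subsection{Case 2: Two bases}

Put $\kappa=w^2y/q$. For $|e|<\theta$ define
\[
\alpha(e)=q-wy\cos e+(w-\kappa)\sin e,\qquad
\mu(e)=wx-q+\kappa\sin e+\tfrac12\alpha(e),
\]
and the vectors
\begin{equation}\label{eq:forces}
A=(0,-\alpha(e)),\qquad D=(0,\alpha(e)-wk),\qquad B=w(-1,x),\qquad X=-wR_{-e}(1,y).
\end{equation}
Let $t_0(e)=1/5$ for $e>0$, and $t_0(e)=1/40$ for $e\le0$.

\begin{lemma}[Norm estimates]\label{lem:norms}
For $|e|<\theta$ we have $0<\alpha(e)<0.89<wk$ and $0<\mu(e)<0.46$. The vectors $A$, $B$, $X$, $A+X$ and $A+X+B$ have norm at most one. If $t_0(e)\le t<1/x$ and $B_2=B-\mu(e)(-t,1)$, then $X+B_2$ and $A+X+B_2$ also have norm at most one.
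\end{lemma}

\begin{proof}
See Appendix~\ref{app:norms}.
\end{proof}

\begin{lemma}[One half of the path]\label{lem:half}
Let $P_{i+1},\dots,P_j$ be a run with $s_j=e\in(-\theta,\theta)$. Assume that $i=1$ or $s_i\le-\arctan t_0(e)$. In the frame of the run, attach $A$ to $P_i$. Then $X$ and $B$, the latter possibly split in two, can be attached among $P_1,\dots,P_j$ so that all prefix sums of these forces have norm at most one.
\end{lemma}

\begin{proof}
The direction of $X$ is $180^\circ+\arctan y-e\in(173^\circ,233^\circ)$, and that of $B$ is $90^\circ+\theta$. Both are interior to $J_j=[90^\circ-e,270^\circ]$.

Suppose first that $i=1$ or $s_i\le-\theta$. If $s_i=-\theta$ is a switch, attach $B$ to $P_{i+1}$. For $n<i$ the prefix sum is $0$ or $X$. For $n\ge i$ it is $A$, $A+X$ or $A+X+B$. Lemma~\ref{lem:norms} bounds all of these.

Otherwise $s_i=-\arctan t$ is a switch, with $t_0(e)\le t<1/x$. Split $B$ as $B_1+B_2$, where
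\[
B_1=\mu(e)(-t,1),\qquad B_2=(-w+\mu(e)t,\ wx-\mu(e)).
\]
By Lemma~\ref{lem:frame}(2), we may attach $B_1$ to $P_{i+1}$. The coordinates of $B_2$ have the same signs as those of $B$ and smaller absolute values, so $|B_2|\le1$. Since $tx<1$, its direction lies between $90^\circ+\theta$ and $180^\circ$. Hence the directions of $X$ and $B_2$ are interior to $J_i$.

For $n<i$ the prefix sum is now $0$, $X$, $B_2$ or $X+B_2$. For $n=i$ it is $A+X+B_2$, and for $n>i$ it is $A+X+B$. Lemma~\ref{lem:norms} again applies.
\end{proof}

Let $\varepsilon=s_j$ be the switch in Proposition~\ref{prop:cases}(2). The \emph{first frame} is that of the run ending at $P_j$. The \emph{second frame} is that of the following run, taken for the reversed ordering. In that ordering the switch has value $-\varepsilon$. By Lemma~\ref{lem:frame}, a vector with coordinates $v$ in the second frame has coordinates $-R_{-\varepsilon}v$ in the first.

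Define $A,B,D,X$ by \eqref{eq:forces} with $e=\varepsilon$ in the first frame. Define $A',B',D',X'$ by \eqref{eq:forces} with $e=-\varepsilon$ in the second. Then $X'$ has coordinates $w(1,y)$ in the first frame, and $X$ has these coordinates in the second. Therefore
\[
B,\ X',\ A+D\qquad\text{and}\qquad B',\ X,\ A'+D'
\]
are escape triples of type $(x,y)$ and weight $w$. Their total value exceeds $2wc=1$.

Attach $D$ to $P_{j+1}$ and $D'$ to $P_j$. Use Lemma~\ref{lem:half} to attach $A,B,X$ among $P_1,\dots,P_j$. Use it again, for the reversed ordering, to attach $A',B',X'$ among $P_{j+1},\dots,P_N$. This gives $|\Sigma_n|\le1$ for every $n\ne j$.

The remaining prefix sum is
\[
\Sigma_j=A+B+X+D'=(A+B)-(A'+B').
\]
In the first frame, using \eqref{eq:w}, we find
\begin{align*}
R_{\varepsilon/2}\Sigma_j
&=R_{\varepsilon/2}\bigl(-w,\,wx-\alpha(\varepsilon)\bigr)+R_{-\varepsilon/2}\bigl(-w,\,wx-\alpha(-\varepsilon)\bigr)\\
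&=\cos\tfrac\varepsilon2\,\Bigl(-2w+4(w-\kappa)\sin^2\tfrac\varepsilon2,\ \ r-4wy\sin^2\tfrac\varepsilon2\Bigr).
\end{align*}
Since $0<\kappa<w$ and $\sin^2(\varepsilon/2)<0.07$, the two coordinates have absolute values at most $2w$ and $r$. Hence $|\Sigma_j|^2\le4w^2+r^2=1$, and the list is a certificate.

\subsection{Case 3: Three bases}

Work in the frame of the run $P_{i+1},\dots,P_j$ from Proposition~\ref{prop:cases}(3). The bases of the two neighboring runs have outward normals $(-U,1)$ and $(V,1)$. In this subsection forces are measured in units of $w/5$, so the unit disk has squared radius $25/w^2>111.5$.

Take the four triples
\[
\begin{array}{lll}
2(-1,x),&2(1,y),&(0,-4.4);\\
2(1,x),&2(-1,y),&(0,-4.4);\\
3(-1+xU,\,-x-U),\quad&3(1+yU,\,U-y),\quad&6.6(-U,1);\\
3(1-xV,\,-x-V),&3(-1-yV,\,V-y),&6.6(V,1).
\end{array}
\]
Each is an escape triple of type $(x,y)$ in suitable orthonormal coordinates. The weights are $2$, $2$, $3\sqrt{1+U^2}$ and $3\sqrt{1+V^2}$ units. Their sum is at least $2w$, so the total value exceeds one.

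Name the four slanted forces on the left
\[
f_1=(-2,3.56),\quad f_2=(-2,0.84),\quad f_3=(-3-1.26V,\,3V-1.26),\quad f_4=(-3+5.34U,\,-5.34-3U).
\]
Their directions are interior to $J_i$ and occur in this counterclockwise order. The directions of their four counterparts on the right lie outside $J_j$.

Attach one copy of $F=(0,-4.4)$ to $P_i$. Put
\[
g=4.4-3(U+V)\in[3.2,4.55],\qquad f_0=g(-U,1).
\]
Split $6.6(-U,1)$ by attaching $f_0$ to the vertex $P_{i'}$ of Lemma~\ref{lem:frame}(2) and the remainder to $P_{i+1}$. Make the symmetric attachments on the right.

If $n<i'$, then $\Sigma_n$ is the sum of a consecutive string, possibly empty, of $f_1,\dots,f_4$. If $i'\le n<i$, then $J_n$ has the direction of $f_0$ as an endpoint, so $\Sigma_n$ is the sum of an initial string of $f_0,\dots,f_4$. Furthermore,
\[
\Sigma_i=f_0+\dots+f_4+F,\qquad
\Sigma_n=\bigl(-10-1.26(U+V),\ 3(V-U)\bigr)\quad\text{for } i<n<j.
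\]
Table~\ref{tab:three} bounds all these vectors.

\begin{table}[ht]
\centering\small
\caption{Prefix sums $(\xi,\eta)$ in Case~3, in units of $w/5$.}\label{tab:three}
\begin{tabular}{@{}lccc@{}}
\toprule
Prefix sum&Bound for $|\xi|$&Bound for $|\eta|$&$\xi^2+\eta^2<$\\
\midrule
a string of $f_1,f_2,f_3$, or $f_4$ alone&$7.252$&$5.94$&$88$\\
$f_3+f_4$&$6.39$&$7.28$&$94$\\
$f_2+f_3+f_4$&$8.252-5.34U$&$5.835+3U$&$104$\\
$f_1+\dots+f_4$&$10-5.34U+1.26V$&$2.2+3U-3V$&$111$\\
$f_0$, $f_0+f_1$, $f_0+f_1+f_2$&$4.91$&$8.95$&$105$\\
$f_0+\dots+f_3$&$7.372+2.6U$&$7.54-3U$&$111.4$\\
$f_0+\dots+f_4$, with or without $F$&$10.252-1.54U$&$2.2+6|U|$&$111.5$\\
$\Sigma_n$ for $i<n<j$&$10.504$&$0.675$&$111$\\
\bottomrule
\end{tabular}
\end{table}

Only the sixth and seventh rows need comment. There $V\le1/5$ and $(U-\frac15)^2\ge0$ give, respectively,
\begin{align*}
|\xi|&=7+4.4U-3U^2+(1.26-3U)V\le7.252+3.8U-3U^2\le7.372+2.6U,\\
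|\xi|&=10-0.94U-3U^2+(1.26-3U)V\le10.252-1.54U.
\end{align*}
In every row the sum of the squares of the two bounds is convex in $(U,V)$. The last column follows by evaluating it at the corners of $[-\frac1{40},\frac15]^2$.

Thus $\Sigma_n$ lies in the unit disk for all $n<j$. Reversal exchanges $U$ and $V$ and gives the same conclusion for $n\ge j$. The list is a certificate.

\subsection{Completion of the covering proof}

\begin{proof}[Proof of the covering assertion in Theorem~\ref{thm:main}]
Suppose that $T$ is not a cover. Since $c>1$, Lemma~\ref{lem:reduction} gives a reduced obstruction. By Proposition~\ref{prop:cases} it falls under one of the three cases. Each case has a certificate, contrary to Lemma~\ref{lem:prefix}.
\end{proof}

\section{Sharpness and the lower bound}\label{sec:lower}

In this section $T_0$ is an arbitrary triangle of area $1/2$, with parameters as in \eqref{eq:sides}. Thus $d(m,m')=\sqrt{m+m'}$ and $c^2=k$.

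Given an edge $E$ of a convex polygon $Q$, choose orthonormal coordinates with $E$ on the horizontal axis and $Q$ above it, and put
\[
W_E(m,m')=h_Q(-1,m)+h_Q(1,m').
\]
Any two points $(\xi,\eta)$ and $(\xi',\eta')$ of $Q$ give the lower bound
\begin{equation}\label{eq:two}
W_E(m,m')\ge\xi'-\xi+m\eta+m'\eta'.
\end{equation}
We say that $Q$ \emph{blocks} $T_0$ if $W_E(m,m')\ge d(m,m')$ for every edge $E$ and all six ordered pairs of angles of $T_0$.

\begin{lemma}[Edge test]\label{lem:edge}
If the hull of a polygonal arc of length $L$ blocks $T_0$, then every cover similar to $T_0$ has area at least $1/(2L^2)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:aux}.
\end{proof}

\begin{proposition}[Zigzags]\label{prop:zigzag}
If $\sqrt3<k\le5/2$, then every cover similar to $T_0$ has area at least $\Phi(k)$.
\end{proposition}

\begin{proof}
Take $w,q,r$ from Lemma~\ref{lem:constants} and put $y_0=w/q$. Define $H,\ell>0$ by
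\[
\ell=H\Bigl(\frac wq+\frac{2w}r\Bigr),\qquad \ell+kH=c.
\]
Since $w\ge1/\sqrt5$, we have $\ell/H\ge5/2\ge k$. The zigzag
\[
(0,0),\quad(y_0H,H),\quad(\ell,0),\quad(\ell+y_0H,H)
\]
has length $H(2/q+1/r)$, which equals $2w(\ell+kH)=2wc$ by \eqref{eq:w}. Its hull is a parallelogram. By Lemmas~\ref{lem:edge} and~\ref{lem:constants}, it suffices to show that this parallelogram blocks $T_0$. Write $d=d(m,m')$.

For a long edge, the two opposite vertices give $W_E\ge\ell+Hd^2$. The polynomial $Hd^2-d+\ell$ has roots $c$ and $\ell/(Hc)\ge c$. Since $d\le c$, we obtain $W_E\ge d$.

A short edge has length $H/q$ and lies at distance $\ell q$ from the opposite edge, so $W_E\ge H/q+\ell qd^2$. The polynomial $\ell qd^2-d+H/q$ has roots
\[
d_0=\frac1{qc}=\sqrt{\frac{1+y_0^2}{k}}\qquad\text{and}\qquad\frac{Hc}{\ell q}\le d_0.
\]
Hence $W_E\ge d$ whenever $d\ge d_0$. By \eqref{eq:sides}, this covers the sides $b$ and $c$, because $x\ge k/2>y_0$. It also covers $a$ when $y\ge y_0$.

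There remains the case $y<y_0$ with $\{m,m'\}=\{y,z\}$. The two acute vertices of the parallelogram give $W_E\ge H/q+\ell q(y_0+z)$. The function $(1+t^2)/k-t$ decreases for $t\le k/2$ and equals $z$ at $t=y$. Therefore $y_0+z\ge d_0^2$, and $W_E\ge d_0>a$.
\end{proof}

The case $k=2.2$ proves the remaining assertion of Theorem~\ref{thm:main}.

\begin{proposition}[Convex arcs]\label{prop:convex}
If $2.219\le k\le2.7$, then $T_0$ is blocked by the hull of a polygonal arc of length $1.4058$.
\end{proposition}

\begin{proof}
For $y\ge0.4$ use the three-segment arc of Appendix~\ref{app:trap}. For $y\le0.4$ use the five-segment arc of Appendix~\ref{app:hex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a triangular cover of area $\Delta$ and parameter $k$.
\begin{itemize}
\item Let $k\le\sqrt3$. The longest side is at least one, so $\Delta\ge1/(2k)>0.28$.
\item Let $\sqrt3<k\le2.219$. Proposition~\ref{prop:zigzag} gives $\Delta\ge\Phi(2.219)>0.253005$.
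\item Let $2.219\le k\le2.7$. Proposition~\ref{prop:convex} and Lemma~\ref{lem:edge} give $\Delta\ge1/(2\cdot1.4058^2)>0.253001$.
\item Let $k\ge2.7$. The cover contains an equilateral triangle of side $1/2$, since two of its sides form a unit arc. The altitude $\sqrt{2\Delta/k}$ on the longest side is therefore at least $\sqrt3/4$. Hence $\Delta\ge3k/32\ge0.253125$.
\end{itemize}
The upper bound for $\tau$ is Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

The triangle $T$ is smaller than the triangular covers of \cite{wp} and \cite{deng}. It is exactly optimal for its shape, and within $0.2\%$ of optimal among all triangles. Together with Keller's quadrilateral, Theorem~\ref{thm:lower} also shows that a convex cover of least area is not a triangle. The exact value of $\tau$ in the interval $(0.253,\,0.25348)$ remains open.

\appendix

\section{Numerical verifications}\label{app:num}

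\subsection{The norm estimates in Case 2}\label{app:norms}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
Write $C=\cos e$ and $S=\sin e$, so that $0.87<C\le1$ and $|S|<0.49$. The constants are
\[
\kappa=0.10688\ldots,\qquad wy=0.198848\ldots,\qquad q-wx=0.03808\ldots,
\]
and
\begin{align*}
\alpha/2&=0.44041\ldots-(0.09942\ldots)C+(0.18328\ldots)S,\\
\mu&=0.40232\ldots-(0.09942\ldots)C+(0.29016\ldots)S.
\end{align*}
These give the stated ranges of $\alpha$ and $\mu$, and $|A|<1$. Also $|B|<0.97$ and $|X|<0.52$.

Next, $A+X=-\bigl(w(C+yS),\ q-\kappa S\bigr)$. Since $w^2+q^2=1$ and $q\kappa=w^2y$,
\[
|A+X|^2=1-(w^2-w^2y^2-\kappa^2)S^2-2w^2yS(1-C)\le1-0.17S^2+0.19|S|^3\le1.
\]
The vector
\[
A+X+B=\bigl(-w(1+C+yS),\ wx-q+\kappa S\bigr)
\]
has coordinates of absolute value at most $w(1+\sqrt{1+y^2})<0.987$ and $0.091$. Its norm is therefore less than one.

By the definition of $\mu$,
\[
X+B_2=(-G,\alpha/2),\qquad A+X+B_2=(-G,-\alpha/2),\qquad G=w(1+C+yS)-\mu t.
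\]
Here $G>0.78-0.26>0$. It remains to prove that $G^2+\alpha^2/4\le1$.

Suppose that $e\le0$ and $t\ge1/40$. From $1-C\le S^2$ we get $\alpha(e)\le\alpha(0)<0.682$. Also $\mu\ge0.302-0.291|S|$. Hence
\[
G\le2w-wy|S|-\frac{0.302-0.291|S|}{40}<0.9394,
\]
and $0.9394^2+0.341^2<0.999$.

Suppose that $e>0$ and $t\ge1/5$. Then
\[
G\le0.393+0.4934C+0.1409S,\qquad \alpha/2\le0.4405-0.0994C+0.1833S.
\]
The point $(C,S)$ lies in the quadrilateral with vertices
\[
(1,0),\qquad(1,0.2),\qquad(0.88,0.49),\qquad(0.87,0.49).
\]
This follows from $C\le1$, from $12C+5S\le13$, and from the concavity of $\sqrt{1-S^2}$. The sum of the squares of the two bounds is convex in $(C,S)$. At the four vertices it is less than $0.903$, $0.980$, $0.9994$ and $0.992$, respectively.
\end{proof}

\subsection{The three-segment arc}\label{app:trap}

Assume that $2.219\le k\le2.7$ and $y\ge0.4$. Put
\[
\sigma=0.4686,\qquad H=0.4602,\qquad p=\sqrt{\sigma^2-H^2}=0.088328\ldots,\qquad \rho=1+\frac{2p}\sigma=1.37698\ldots.
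\]
The arc $(-p,0),(0,H),(\sigma,H),(\sigma+p,0)$ has length $3\sigma=1.4058$. Its hull is an isosceles trapezoid.

For either horizontal edge, \eqref{eq:two} gives
\begin{equation}\label{eq:trap1}
W_E\ge\sigma+H(m+m')\qquad\text{and}\qquad W_E\ge\sigma+p+H\max(m,m').
\end{equation}
With a leg on the horizontal axis, the vertices are $(0,0)$, $(\sigma,0)$, $(\sigma+p,H)$ and $\rho(p,H)$. Thus for a leg
\begin{equation}\label{eq:trap2}
W_E\ge\sigma+p+Hm'+\rho\max(0,Hm-p)\ge\sigma+H(m+m').
\end{equation}

\medskip\noindent\textbf{The side $c$.} Every edge gives $W_E\ge\sigma+Hk$. The difference $\sigma+Hk-\sqrt k$ is increasing on our range. At $k=2.219$ it exceeds $1.48978-1.48964>0$.

\medskip\noindent\textbf{The sides $a$ and $b$.} Here $\{m,m'\}=\{t,z\}$ with $t\in\{y,x\}$. Thus $0.4\le t\le k-0.4$ and $d=\sqrt{(1+t^2)/k}$. We claim that
\begin{equation}\label{eq:trap3}
\sigma+p+Ht\ge d.
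\end{equation}
Since $d$ is convex in $t$, it suffices to check the endpoints. At $t=0.4$ the left side exceeds $0.74$, while $d<0.724$. At $t=k-0.4$ we have $d=\sqrt{k-0.8+1.16/k}$. For $k=2.219$ the left side exceeds $1.394$, while $d<1.3935$. As $k$ increases, the left side grows at rate $H$, and $d$ grows at a rate less than $0.36$. This proves \eqref{eq:trap3}.

By \eqref{eq:trap1}--\eqref{eq:trap3}, only a leg with $(m,m')=(t,z)$ remains. Substituting $z=d^2-t$ in \eqref{eq:trap2} gives
\[
W_E\ge\sigma-(\rho-1)p+(\rho-1)Ht+Hd^2\ge0.4352+0.1734t+0.4602d^2.
\]
If $d\le0.795$, this is at least $0.5045+0.4602d^2\ge d$. If $d>0.795$, then $t^2=kd^2-1$ gives $t>0.63$. Hence $W_E\ge0.544+0.4602d^2>d$, because $4\cdot0.544\cdot0.4602>1$. The trapezoid blocks $T_0$.

\subsection{The five-segment arc}\label{app:hex}

Assume that $2.219\le k\le2.7$ and $y\le0.4$. With $\delta=0.4-y\in[0,0.4)$, equation \eqref{eq:sides} gives
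\begin{equation}\label{eq:region}
x\ge1.819+\delta,\qquad 0<z\le0.123+\delta,\qquad a<0.724,\qquad b>1.39,\qquad c>1.489.
\end{equation}
Consider the hexagon with vertices
\[
(\pm0.2779,\,0),\qquad(\pm0.2779,\,0.3125),\qquad(\pm0.2239,\,0.47).
\]
Its boundary without the bottom edge is an arc of length $0.4478+2(0.3125+0.1665)=1.4058$.

For a slanted edge, take the origin $(0.2239,0.47)$ and the axes $(-12,35)/37$ and $(-35,-12)/37$. The four vertices off that edge show that, for $m,m'\ge0$,
\begin{align*}
h_Q(-1,m)&\ge\max(0.4621+0.1013m,\ \ 0.2818+0.6271m),\\
h_Q(1,m')&\ge\max(0.1452+0.4235m',\ \ 0.0137+0.5257m').
\end{align*}
For a vertical edge, apply \eqref{eq:two} to the parallel chord of length $0.47$ at distance $0.5018$. For the top and bottom edges, apply \eqref{eq:two} to pairs of vertices. The resulting bounds are listed in Table~\ref{tab:hex}. Row~4 uses $x\ge1.819$, and row~6 uses $y\ge z$. Row~5 uses the first bound for $h_Q(-1,y)$ when $y\le0.343$, and the second otherwise.

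\begin{table}[ht]
\centering\small
\caption{Lower bounds for the hexagon. Braces denote both orders, and $d^2=m+m'$.}\label{tab:hex}
\begin{tabular}{@{}rlll@{}}
\toprule
Row&Edge&$(m,m')$&Lower bound for $W_E$\\
\midrule
1&top&all&$0.5558+0.47d^2$\\
2&vertical&all&$0.47+0.5018d^2$\\
3&bottom&$\{x,y\}$&$0.4478+0.47d^2$\\
4&slanted&$(x,y),(x,z)$&$0.79+0.4235d^2$\\
5&slanted&$(y,x)$&$0.33+0.5257d^2$\\
6&slanted&$(z,y)$&$0.6073+0.26d^2$\\
7&bottom&$\{x,z\}$&$0.5018+0.47x+0.3125z$\\
8&slanted&$(z,x)$&$0.4758+0.5257x+0.1013z$\\
9&bottom&$\{y,z\}$&$0.5558+0.3125y+0.3125z$ for $y\le0.343$\\
&&&$0.5018+0.47y+0.3125z$ for $y\ge0.343$\\
10&slanted&$(y,z)$&$0.6073+0.1013y+0.4235z$ for $y\le0.343$\\
&&&$0.427+0.6271y+0.4235z$ for $y\ge0.343$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\textbf{Rows 1--6.} The bounds in rows~1 and~4 exceed $d$ for every real $d$. The bound in row~2 does so for $d\notin(0.75,1.24)$, those in rows~3 and~5 for $d\ge1.488$, and that in row~6 for $d\le0.75$. By \eqref{eq:region}, these ranges contain the relevant sides.

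\medskip\noindent\textbf{Rows 7 and 8.} We have $b=\sqrt{x+z}\le0.7+(x+z)/2.8$. Subtract this from the two bounds and apply \eqref{eq:region}. The differences are at least $0.001$ and $0.05-0.09\delta>0$, respectively.

\medskip\noindent\textbf{Rows 9 and 10.} Each bound has the form $\beta_0+\beta_1y+\beta_2z$ with $0<\beta_2\le0.4235$. Since $z=a^2-y$, its excess over $a$ is
\[
\beta_0+(\beta_1-\beta_2)y+\beta_2a^2-a.
\]
For fixed $y$ this decreases in $a$ on $[0,0.724]$. We may therefore replace $a$ by its upper bound $\sqrt{(1+y^2)/2.219}$. The resulting function of $y$ is concave on $[0,0.4]$, since its second derivative is less than $0.39-0.53$. It remains to compare the values at the endpoints of the two intervals:
\[
\begin{array}{c|ccc}
y&0&0.343&0.4\\\hline
\sqrt{(1+y^2)/2.219}&<0.6714&<0.7097&<0.7231\\
\text{row 9}&>0.6966&>0.7131&>0.7281\\
\text{row 10}&>0.7981&>0.7100&>0.7298
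\end{array}
\]
The middle column holds for both expressions in each row. Thus the hexagon blocks $T_0$.

\section{Proofs of the geometric lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\gamma$ be a noncovered unit arc. For each point of $\gamma$, the isometries that move this point into the triangle form a compact set. These sets have empty intersection, so some finite subset of $\gamma$ is not covered. Let $K$ be its convex hull. The triangle contains a unit segment, so $K$ has nonempty interior.

Order the vertices of $K$ along a shortest polygonal path that visits each of them once. Its length is at most one. No two of its edges cross. Indeed, suppose that $P_iP_{i+1}$ crosses $P_jP_{j+1}$, where $i+1<j$. Reversing $P_{i+1},\dots,P_j$ replaces the diagonals of a convex quadrilateral by two opposite sides, which shortens the path.

Suppose inductively that $\{P_1,\dots,P_n\}$ is a block. If $P_{n+1}$ were not adjacent to this block, there would be unvisited vertices strictly on both sides of the chord $P_nP_{n+1}$. A later edge would then cross the chord. Hence $\{P_1,\dots,P_{n+1}\}$ is a block.
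\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
The endpoints of $J_n$ are the outward normals of the two edges that join the block $\{P_1,\dots,P_n\}$ to its complement. During a run, one of these edges stays fixed. Its visited endpoint is $P_i$, because either $i=1$ or $P_i$ was added at that end. Its other endpoint is $P_{j+1}$, because either that vertex is added at the same end or it is the only vertex left. This identifies the base.

In the frame, the normal directions at $P_i$ end at $270^\circ$ when read counterclockwise. So do the arcs $J_n$ for $i\le n\le j$, and their lengths give (1). During a neighboring run the other end is fixed, which gives (2).

Under reversal, each $J_n$ is replaced by the closure of its complement, whose length is $180^\circ-s_n$. A vertex that extends a block at its clockwise end extends the complementary block, in the reversed ordering, at its counterclockwise end. Hence the runs are preserved, and the endpoints of each base exchange roles. This proves (3).
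\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $Q$ be the hull. Let $d_1,d_2,d_3$ be the side lengths of $T_0$, and $\nu_1,\nu_2,\nu_3$ the outward unit normals. For an orthogonal map $O$ put
\[
\Psi(O)=\sum_{i=1}^3d_i\,h_Q(O\nu_i).
\]
Since $\sum d_i\nu_i=0$, this is invariant under translation of $Q$. Taking the origin inside $Q$ shows that $\Psi>0$.

Parametrize each component of the orthogonal group by an angle. Wherever no $O\nu_i$ is an outward edge normal of $Q$, the three support vertices are locally constant, so $\Psi''=-\Psi<0$. The minimum of $\Psi$ is therefore attained where some $O\nu_i$ is the outward normal of an edge $E$.

In the coordinates of $E$, the three vectors $d_iO\nu_i$ are then
\[
\frac{(-1,m)}d,\qquad \frac{(1,m')}d,\qquad (0,-d),
\]
where $d=d(m,m')$ for one of the six ordered pairs. Hence $\min\Psi=W_E(m,m')/d\ge1$.

Now suppose that $\lambda T_0$ is a cover. Then $Q$ lies in a congruent copy of $\lambda LT_0$. Since $\sum d_ih_{T_0}(\nu_i)=2\operatorname{area}(T_0)=1$, this gives $\Psi(O)\le\lambda L$ for some $O$. Thus $\lambda\ge1/L$, and the area $\lambda^2/2$ is at least $1/(2L^2)$.
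\end{proof}

\end{document}
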